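\documentclass[prl,reprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}
\title{Freezing laws for colonies of threaded rings in excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thrings are threaded scroll rings that swim through a thin excitable medium. Simulations of a colony of 36 have shown that colliding thrings bind into pairs, whose higher frequency waves halt all the others. Here, we turn these observations into a kinematic model and obtain exact asymptotic laws for arbitrarily large colonies. A higher frequency alone does not guarantee capture, because the frequency gap competes with a Doppler shift. For $N$ randomly oriented thrings on a grid we prove that the freezing time grows as $\sqrt{\ln N/\ln\ln N}$, and we find its prefactor at every grid spacing and every frequency gap. In a sparse colony the paired fraction varies as the cube root of the density. Its coefficient follows from a Johnson-Mehl tessellation if the gap exceeds the Doppler shift, and from the Blasius boundary layer equation in the limit of a small gap.
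\end{abstract}

\maketitle

Many systems far from equilibrium come to rest because the product of a reaction shuts down the reaction around it. The classical example is crystallization, where each nucleus grows into a grain in which no further nuclei can form~\cite{KJMA}. Oscillatory media provide another kind of arrest, settling into glassy arrangements of spiral domains~\cite{Bohr,Brito}. The basic questions in such cases are how long the arrest takes and what it leaves behind. Here, we answer both questions for a system in which the nuclei are made by collisions of self-propelled objects, and these objects may move faster than the domains that stop them.

Excitable media, such as the Belousov-Zhabotinsky reaction and cardiac tissue, support scroll waves that rotate around filaments. The motion of knotted and linked filaments is sensitive to the interfaces at which their wavefronts collide~\cite{knots}. It has long been known that a source of higher frequency pushes such an interface towards a slower rival~\cite{Krinsky}, and De Coster \emph{et al.}\ have recently expressed the drift of interacting planar spirals in terms of integrals along these interfaces~\cite{DeCoster}.

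A thring is a scroll ring threaded by two counter-rotating filaments that span a thin layer. Cincotti \emph{et al.}\ created thrings optically, and found numerically that they swim at about $0.07\lambda/T$, where $\lambda$ and $T$ are the spiral wavelength and period~\cite{Cincotti}. Maucher and Sutcliffe then simulated their interactions in the modified Oregonator equations~\cite{MS}. They found that colliding thrings form a stationary pair, that a pair has a slightly higher frequency than a single thring, and that a thring stalls once the waves from a pair overrun it. A $6\times6$ grid of randomly oriented thrings froze as a result. They suggested that a ``game of death'' might predict the final state, but did not formulate one. We know of no subsequent theory for the freezing time or the composition of a colony.

In this Letter we construct such a game and determine both quantities. The three findings just listed are our inputs, and we do not derive them from the reaction-diffusion equations. The law for the spread of a pair's influence is obtained in the long-wave approximation. All later statements are proved from the resulting rules, and no simulations are used.

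The threading filaments have opposite senses of rotation, so outside the thrings there is a single-valued phase $\theta(x,t)$, equal to $2\pi$ times the number of waves that have passed the point $x$ of the layer. On scales much larger than $\lambda$ it obeys~\cite{HK}
\begin{equation}
\partial_t\theta=\Omega(|\nabla\theta|),
\label{phase}
\end{equation}
where $\Omega(k)$ is the dispersion relation for wave trains. The annihilation of colliding fronts selects the viscosity solution, which satisfies a comparison principle~\cite{CL}. A source raises $\theta$ at its own position to its own phase, and is overrun when other sources raise it further.

All thrings are created at $t=0$. Up to bounded offsets, each swimmer therefore has phase $\omega_1t$, and a pair born at the point $y$ at time $s$ has phase $\omega_1s+\omega_2(t-s)$. Let $\Delta=\omega_2-\omega_1>0$, let $\Omega(k_2)=\omega_2$, and define
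\begin{equation}
V=\frac{\Delta}{k_2},\qquad
F(x)=\min_{(y,s)}\Big(s+\frac{|x-y|}{V}\Big),
\label{F}
\end{equation}
with the minimum taken over all births. We assume that wavenumbers do not exceed some $k_m$, and that $\Omega'\ge c_g>V$ on $[0,k_m]$, as is appropriate for a modest gap. The phase lead $\psi=\theta-\omega_1t$ then satisfies
\begin{equation}
\psi=\Delta\,[t-F(x)]\ \text{ if }t\ge F(x),\quad
\psi\le0\ \text{ otherwise}.
\label{lead}
\end{equation}

To derive this, note that $\Delta\max(0,t-F)$ lies above the initial data and the lead of every source. Its derivatives, and their convex combinations at kinks, have $\partial_t\psi=\sigma\Delta$ and $|\nabla\psi|\le\sigma k_2$ for some $\sigma\in[0,1]$. Since $\Omega(\sigma k_2)\le\omega_2-V(1-\sigma)k_2=\omega_1+\sigma\Delta$, it is a supersolution and bounds $\psi$ from above. For the lower bound, take one pair, put $\rho=|x-y|$, and consider
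\[
\Delta\,(t-s)-k_2\rho-(k_m-k_2)\max[0,\rho-c_g(t-s)].
\]
This lies below $\psi$ at $t=s$ and at $\rho=0$. Where its slope is $k\in[k_2,k_m]$, its time derivative is $\Delta+c_g(k-k_2)\le\Omega(k)-\omega_1$, so it is a subsolution. Its last term vanishes for $\rho\le V(t-s)$, and (\ref{lead}) follows. A swimmer has zero lead, so it is overrun when it meets the front $t=F(x)$. This front advances at speed $V$, however many other swimmers lie in its way.

We can now state the game. Thring $i$ follows the free path $X_i(t)=x_i+vte_i$, where $e_i$ is a unit vector, until a stopping time $t_i\le\infty$. An \emph{encounter} $(y,s)$ occurs when two free paths first come within a binding distance $d$, with $s$ the time and $y$ the midpoint. It is a \emph{collision} if neither thring has stopped before $s$. From now on the minimum in (\ref{F}) runs over collisions. The rules are as follows.

(i) A collision stops both thrings.

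(ii) If $t\le t_i$, then $t\le F(X_i(t))+h(t)$.

(iii) A thring can stop at time $t$ only if some collision $(y,s)$ with $s\le t$ has $s+|X_i(t)-y|/V\le t+h(t)$.

(iv) Only thrings that collide can pair. A collision $(y,s)$ does yield a pair if no other collision $(y',s')$ has $s'+|y-y'|/V\le s+h(s)$.

The tolerance $h$ is any fixed nondecreasing function with $h\ge d/V$ and $h(t)/t\to0$. It allows for initial phase offsets, the time needed to bind, and logarithmic corrections from wavefront curvature. Crowded collisions are left unspecified, and may destroy a thring, as seen in Ref.~\cite{MS}. No-flux boundaries are represented by mirror images, so a swimmer never leaves the medium. In the simplest version of the game a thring stops when it collides or when $t=F(X_i(t))$, and the final state of $N$ thrings is found in at most $N$ events. Our results hold for \emph{every} evolution that obeys (i)--(iv). When working up to a time $t$ we write $h$ for $h(t)$.

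First consider a finite colony in an unbounded medium. After a collision $(y,s)$, rule (ii) requires $t\le s+(|x_i-y|+vt)/V+h$ for as long as thring $i$ swims. If $v<V$ this eventually fails, so one collision freezes the whole colony. If $v>V$, a third thring that swims directly away from a sufficiently distant pair never satisfies (iii), and escapes. The threshold is the Doppler condition
\begin{equation}
\omega_2-\omega_1=k_2v.
\end{equation}
For the speed quoted above, this is a frequency gap of roughly $7\%$. The size of the gap is not given in Ref.~\cite{MS}, so we treat all values of $v/V$.

We now turn to the colony of Ref.~\cite{MS}, enlarged to any size. A square medium is divided into $N$ square cells of side $a>d$, with one thring at the centre of each. The directions are independent and uniformly distributed. The geometry enters through
\begin{equation}
A=\begin{cases}
\pi V^2,& v\le V,\\
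V^2\big(\pi-\arccos\frac Vv\big)+V\sqrt{v^2-V^2},& v>V.
\end{cases}
\end{equation}
The union of the discs with centres $X_i(t')$ and radii $Vt'$, for $0\le t'\le t$, is the convex hull of $x_i$ and the last disc, and its area is $At^2$.

Our first result concerns the probability $S(t)$ that a thring is still swimming at time $t$, and the freezing time $t_*=\max_it_i$. For every spacing $a>d$,
\begin{equation}
\ln S(t)\sim-\frac{A}{a^2}\,t^2\ln t\qquad(t\to\infty),
\label{tail}
\end{equation}
uniformly for thrings whose distance from the boundary exceeds a large constant times $t$. Furthermore,
\begin{equation}
t_*\sim a\sqrt{\frac{2\ln N}{A\ln\ln N}}\qquad(N\to\infty).
\label{time}
\end{equation}
Here $\sim$ means that the ratio tends to one, in probability in the case of (\ref{time}). By comparison, particles that are removed only by their own collisions decay algebraically~\cite{BRL}. In the proofs, $c$ and $C$ denote positive constants that may change from line to line.

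The starting point is that a long swim requires a large region without encounters. If two free paths have an encounter by time $s\le t$, then one of the thrings, say $i$, has $t_i\le s$. Rule (iii), together with $|\nabla F|\le1/V$, gives
\begin{equation}
F(x_i)\le(1+v/V)s+h.
\label{early}
\end{equation}
If a tagged thring with path $X$ swims until $t$, rule (ii) gives $F(x)\ge t'-h-|x-X(t')|/V$ for all $x$ and all $t'\le t$. Put $b=(1+v/V)s+2h$ and
\begin{equation}
Q=\bigcup_{b<t'\le t}\{x:|x-X(t')|<V(t'-b)\}.
\label{Q}
\end{equation}
Then (\ref{early}) fails throughout $Q$. Hence no two free paths that start in $Q$ can have an encounter by time $s$. The set $Q$ is convex, with area $A(t-b)^2$.

Fix a small $\eta>0$, take $s=\eta t$, and condition on the tagged direction. Suppose that $Q$ contains $m\ge ct^2$ other sites of the medium. We shall show that, for large $t$, the probability that they have no encounter by time $\eta t$ is at most
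\begin{equation}
2^m\delta^{(1-2\eta)m},\qquad \delta=t^{\eta-1}.
\label{container}
\end{equation}
The argument adapts the method of Kleitman and Winston for counting independent sets in graphs~\cite{KW}. Give each site a set $\Theta_i$ of allowed directions, forming a fraction $q_i$ of the circle, with $q_i=1$ initially. Call a site \emph{open} if $q_i\ge\delta$ and its direction has not been revealed.

Suppose that at least $\eta m$ sites are open, and draw trial directions for them independently and uniformly from the sets $\Theta_i$. At any time in $[\eta t/2,\eta t]$ their paths lie in a region covered by $Ct^2$ disjoint tiles of diameter $d$. If $P_{iz}$ is the probability that path $i$ is in tile $z$, the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{i,j}\sum_zP_{iz}P_{jz}\ge\frac{(\eta m)^2}{Ct^2}\ge cm.
\end{equation}
Each position is spread over a circle of radius at least $v\eta t/2$, so $P_{iz}\le C/(\delta t)=Ct^{-\eta}$. With $R=t^{\eta/3}$, the terms with $|x_i-x_j|\le R$, including $i=j$, therefore total at most $CmR^2t^{-\eta}=o(m)$. Thus on average at least $cm$ ordered couples that started more than $R$ apart are within a distance $d$. Such a couple has relative speed at least $(R-d)/(\eta t)$, so it stays this close for a time at most $2d\eta t/(R-d)$. Integrating over $[\eta t/2,\eta t]$ shows that the mean number of ordered couples with an encounter is at least $2mD$, where $D=ct^{\eta/3}$.

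For an open site $i$ and $e\in\Theta_i$, let $\varphi_j(e)$ be the fraction of $\Theta_j$ that would produce an encounter with $i$ by time $\eta t$. The sum $\sum_j\varphi_j(e)$ over the other open sites is at most $m$, and we have just shown that its mean over $\Theta_i$ is at least $2D$ for some $i$. Take the first such $i$ in a fixed ordering. The set $H$ on which the sum is at least $D$ makes up a fraction at least $D/m$ of $\Theta_i$.

Now ask whether the actual direction $e_i$ lies in $H$. If it does not, delete $H$ from $\Theta_i$. If it does, reveal $e_i$ and delete from every other open $\Theta_j$ the directions that would produce an encounter with it. Repeat until fewer than $\eta m$ sites are open. For a configuration without encounters, $e_j\in\Theta_j$ holds throughout.

The nonnegative quantity $\sum_{j\,\mathrm{open}}[1+\ln(q_j/\delta)]$ is initially at most $m(1+\ln t)$. Deleting a fraction $\varphi$ of the allowed set at an open site lowers it by at least $\varphi$, whether or not the site stays open. It therefore falls by at least $D/m$ at every step, so the procedure ends. It falls by at least $D$ whenever a direction is revealed, so the set $I$ of revealed sites has at most $m(1+\ln t)/D\le\eta m$ members. Hence at least $(1-2\eta)m$ unrevealed sites finish with $q_j<\delta$.

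The whole procedure can be reconstructed from $I$ and the directions on $I$, because an answer is positive precisely when $i\in I$ and $e_i\in H$. Given these data, the remaining directions lie in their final sets with probability at most $\delta^{(1-2\eta)m}$. Averaging over the directions on $I$ and summing over the at most $2^m$ choices of $I$ proves (\ref{container}). Away from the boundary $m\sim At^2[1-(1+v/V)\eta]^2/a^2$, and letting $\eta\to0$ gives the upper bound in (\ref{tail}).

The matching lower bound comes from an accidental flock, screened from intruders by a ring of guards. Aim the tagged thring along a row of the grid. Let $B$ be the union of discs of area $At^2$ described above, and let $\Sigma$ be the curve at distance $R_0=Vh+4a$ outside $B$. From the sites within $a$ of $\Sigma$, choose as guards a maximal set with mutual distances at least $2a$. Aim each guard perpendicular to the axis of $B$ and away from it. Set $t_0=a/v+6a/V+2h$, and aim all other thrings within $R_0+vt_0+3a$ of $B$ parallel to the tagged one.

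Allow each of these directions an angular error up to $\gamma=(a-d)/(4vt)$. Since $R_0$ and $t_0$ are $o(t)$, this arrangement has probability
\begin{equation}
(\gamma/\pi)^{(1+o(1))At^2/a^2}.
\label{flock}
\end{equation}
The errors displace each path by at most $(a-d)/4$ up to time $t$, so there are no encounters within the flock.

For large $t$, each guard has an encounter by time $a/v$ with a diagonal neighbour, which belongs to the flock. Every point of $\Sigma$ is within $5a$ of both starting sites of such an encounter, so (\ref{early}) gives $F\le t_0-h$ on $\Sigma$. By rule (ii), nothing swims across $\Sigma$ between times $t_0$ and $t$, and the thrings whose directions we have not prescribed start too far away to cross it sooner. The ideal paths of the guards never approach $B$, because $B$ is convex and symmetric about its axis.

Every collision up to time $t$ involves a guard or an unprescribed thring, so its position $y$ is at least $R_0-2a$ from $B$. It follows that $|X(t')-y|\ge Vt'+R_0-3a>V(t'+h)$ for all $t'\le t$. Rule (iii) then prevents the tagged thring from stopping, and (\ref{flock}) completes the proof of (\ref{tail}).

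To obtain (\ref{time}) we must include thrings near the boundary. The discs in (\ref{Q}) have their centres in the medium, so reflection in a wall maps the part of $Q$ beyond that wall into $Q$. At least half of $Q$ therefore lies in the medium near an edge, and at least a quarter near a corner. Let $t$ be $\sqrt\sigma$ times the right-hand side of (\ref{time}), so that $At^2\ln t/a^2\sim\sigma\ln N$. By (\ref{container}), the mean numbers of swimmers left in the bulk, edges and corners sum to at most
\[
N^{1-\sigma+o(1)}+N^{(1-\sigma)/2+o(1)}+N^{-\sigma/4+o(1)},
\]
which tends to zero if $\sigma>1$. If $\sigma<1$, the medium contains $N^{1-o(1)}$ disjoint regions, each of which independently holds a guarded flock with probability $N^{-\sigma+o(1)}$. At least one does so with probability tending to one, and this proves (\ref{time}).

Our second result gives the composition of a sparse colony. Let $f$ be the mean fraction of thrings that end in pairs, and take $N\to\infty$ followed by $a\to\infty$. Then
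\begin{equation}
f\sim\kappa\left(\frac{128\,d^2v^2}{\pi^2a^2A}\right)^{1/3},
\label{fraction}
\end{equation}
where either the upper or the lower limit in $N$ may be used. The coefficient $\kappa$ is finite and positive, and depends only on $v/V$. It satisfies
\begin{align}
\kappa&=3^{1/3}\,\Gamma(4/3)\approx1.288 && (v\le V),\label{fast}\\
\kappa&\to(4\alpha^2)^{-1/3}\approx1.043 && (V/v\to0),\label{slow}
\end{align}
where $\alpha\approx0.4696$ is the Blasius constant defined below. In these two regimes $f\approx2.07\,(dv/aV)^{2/3}$ and $f\approx2.45\,(d^2v/a^2V)^{1/3}$, respectively. From here on, $c$ and $C$ are independent of $a$.

To derive (\ref{fraction}), write the angles of $e_i$ and $e_j$ as $\beta+\chi$ and $\beta+\pi-\chi$. Here $\beta$ is uniform on the circle and $\chi$ is independent and uniform on $(-\pi/2,\pi/2)$. The relative velocity has direction $\beta$ and magnitude $2v\cos\chi$. For an initial separation $r$, an encounter occurs exactly when $\beta$ is within $\arcsin(d/r)$ of the direction of $x_j-x_i$, and its time is $(r+O(d))/(2v\cos\chi)$. Replacing sums over sites by integrals gives the encounter rate per unit area,
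\begin{equation}
J=\frac{1}{2a^4}\,2\pi r\,\frac{d}{\pi r}\,\langle2v\cos\chi\rangle=\frac{4dv}{\pi a^4}.
\end{equation}
The rate per thring is $\nu=2a^2J$, and the angles of an encounter have a density proportional to $\cos\chi$.

The relevant time scale is $\tau=(JA)^{-1/3}\propto a^{4/3}$. On this scale the replacement is asymptotically exact, because $v\tau/a\to\infty$ and the singularity $1/r$ is integrable. The cube root in (\ref{fraction}) is the small parameter $\epsilon=\nu\tau$. Even when $e_i$ is given, an encounter with $j$ has probability at most $(2/\pi)\arcsin(d/r)\le d/r$. Summing over $j$, the conditional mean number of encounters of $i$ by a time $t\ge\tau$ is at most $C\nu t$.

We next apply the Poisson approximation theorem of Ref.~\cite{AGG}. This concerns events that are each independent of all those outside a given neighbourhood. It bounds the total variation distance between their count and a Poisson variable of the same mean by $2(b_1+b_2)$. Here $b_1$ sums products of probabilities over neighbouring events, with each event a neighbour of itself, and $b_2$ sums joint probabilities over distinct neighbours.

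In our case two encounters are neighbours if they share a thring. A space-time window of size $O(\tau)$ involves $O(\tau^2/a^2)=O(1/\epsilon)$ thrings, and by the conditional estimate each contributes $O(\epsilon^2)$ to $b_1+b_2$. The error is thus $O(\epsilon)$ for any set of positions, times and angles in the window. After rescaling by $\tau$, the encounters converge to a Poisson process. The same limit describes the other encounters when the directions of one or two tagged thrings are fixed, since these thrings have a further encounter in the window with probability $O(\epsilon)$.

Say that $(y',s')$ \emph{threatens} a later encounter $(y,s)$ if one of the two incoming paths $X$ has a positive margin
\begin{equation}
\max_{s'\le t\le s}\big[t-s'-|X(t)-y'|/V\big].
\label{margin}
\end{equation}
For each path, the threatening positions at time $s'$ fill an area $A(s-s')^2$. By (ii), an earlier collision with margin above $h$ prevents the encounter from being a collision. By (iii), it is a collision if all earlier collisions have margins below $-h$.

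In the limit, $h/\tau\to0$, and almost surely no margin vanishes and no two times coincide. All threats lie in the cone $|y-y'|\le\max(v,V)(s-s')$, which holds finitely many encounters and contains their own cones. Induction in time therefore shows that the rules converge to a single prescription: an encounter is a collision exactly when no collision threatens it. By (iv), each collision then yields a pair. If $p(s)$ is the probability that an encounter at time $s\tau$ is a collision in this limit, a thring pairs by time $K\tau$ with probability $(1+o(1))\,\epsilon\int_0^Kp\,ds$.

It remains to bound late collisions. Apply (\ref{Q}) with $s=\tau$ and $t=\ell\tau$, for large $\ell$. Then $Q$ contains $c\ell^2$ disjoint squares of side $V\tau$, even after we omit those containing the tagged thring and its prospective partner. By the Poisson approximation, the thrings from each square have an encounter among themselves by time $\tau$ with probability at least $c$, and different squares are independent. A tagged collision between $\ell\tau$ and $(\ell+1)\tau$ thus has probability at most $C\epsilon\ell e^{-c\ell^2}$, which is summable. By (\ref{time}), the boundary affects a vanishing fraction of thrings as $N\to\infty$. This proves (\ref{fraction}), with
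\begin{equation}
\kappa=\int_0^\infty p(s)\,ds.
\label{kappa}
\end{equation}

For $v\le V$, Kolmogorov's argument for crystallization~\cite{KJMA} applies. The threats fill the whole backward cone of speed $V$, and the earliest encounter in this cone is itself unthreatened. An encounter is therefore a collision exactly when its cone is empty. This gives $p(s)=e^{-s^3/3}$ and hence (\ref{fast}). The same reasoning gives $S(s\tau)\to e^{-s^3/3}$. Including the suppressed encounters in (\ref{F}) leaves $F$ unchanged, so the territories of the pairs form a Johnson-Mehl tessellation. In particular, the pair whose waves hold a single thring need not be the nearest one.

For $v>V$ this argument fails, because the free path of a stalled thring can leave the territory that trapped it. A similar difficulty is known in crystallization as phantom overgrowth~\cite{phantom}. However, the problem becomes solvable again as $V/v\to0$. Measure time in units of $\tau$ and distance in units of $v\tau$. The region that threatens a path is then a needle, whose sections at fixed time have width and area of order $V/v$. Two such sections that are not parallel overlap in an area $O(V^2/v^2)$.

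Compare the threats to an encounter, the threats to those, and so on, with a branching process in which every needle is filled with independent Poisson points. An encounter at time $s$ has offspring at times $s'<s$ with intensity $2(s-s')^2$. Generation $n$ has mean size $(4s^3)^n/(3n)!$, so the tree is finite. The law of its times and directions does not depend on $V/v$, and almost surely no two needles are parallel.

Given these times and directions, each point is uniform in a section of its parent's needle. It cannot lie in its own needles or those of its descendants, which occupy earlier times, and it lies in any other given needle with probability $O(V/v)$. If no point lies in a second needle, the tree coincides with the true set of threats. Since different branches are independent, the limiting probability satisfies
\begin{equation}
p(s)=\exp\Big[-2\int_0^s(s-s')^2p(s')\,ds'\Big].
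\label{weyl}
\end{equation}

To pass to this limit in (\ref{kappa}) we need a uniform bound at large $s$. A needle contains $cs$ pieces of unit length and half-width $V/v$, covering times $0<s'<1$ and separated by distances greater than $2$. The mean number $\mu$ of encounters in a piece tends to $2$. With probability at least $\mu e^{-\mu-2/3}$, a piece holds exactly one encounter and nothing threatens it. These events are independent, as each depends only on encounters within unit distance of its piece. Any one of them provides a threatening collision, so $p(s)\le Ce^{-cs}$ uniformly for small $V/v$.

Equation (\ref{weyl}) is Weyl's integral form of the Blasius problem for flow past a flat plate~\cite{Weyl}. Indeed, $g=-p'/p$ has $g''=4p$, and so
\begin{equation}
g'''+gg''=0,\quad g(0)=g'(0)=0,\quad g''(0)=4.
\end{equation}
The Blasius constant $\alpha$ is the value of $g''(0)$ for which $g'(\infty)=1$~\cite{Boyd}. The symmetry $g(s)\mapsto\sigma g(\sigma s)$ shows that our solution has $g'(\infty)=(4/\alpha)^{2/3}$. Hence $\kappa\to g'(\infty)/4$, which is (\ref{slow}).

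In summary, the interactions observed for a few thrings lead to quantitative laws for colonies of any size. The frequency gap sets an invasion speed $V$, and its competition with the swimming speed decides whether escape is possible. A confined colony freezes in a time that grows only as $\sqrt{\ln N/\ln\ln N}$, although a swimmer would need a time of order $\sqrt N$ to cross it. In a sparse colony almost every thring stalls without ever colliding, and the paired fraction varies as the cube root of the density.

These laws are exact for the game, and their application to a chemical medium rests on its assumptions. We have neglected noise in the swimming direction and treated stalled thrings as passive. In a dense colony they could alter the effective value of $V$, and any slow drift, like that of forced spiral defects~\cite{Dutta}, would add a later stage to the evolution. The quantities $v$, $d$ and $V$ can all be measured with two thrings, after which (\ref{fraction}) has no adjustable parameter. Varying the spacing in an optically templated array would therefore provide a direct test, and should halve the paired fraction for each eightfold reduction in the density of a sparse colony.

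\end{document}
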